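\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{On the invariance principle for conditioned\\ stable L\'evy forests.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Chaumont and Pardo: the rescaled coding
walk, height process and contour process of a Galton-Watson forest with
prescribed numbers of trees and vertices converge jointly to a stable first
passage bridge and its height process. We show that prescribing the number of
vertices exactly has nearly the same effect as prescribing it up to a small
relative error. The second event has positive probability in the limit, so the
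unconditioned invariance principle applies to it directly.
\end{abstract}

\section{Introduction}

This note gives a short proof of the invariance principle of Chaumont and
Pardo \cite{CP} for Galton-Watson forests conditioned by their mass.

\medskip

A Galton-Watson forest is usually studied through three paths: its coding
walk, its height process and its contour process. Suppose that the offspring
law is critical and attracted to a stable law of index $\alpha\in(1,2]$.
Duquesne and Le Gall \cite{DL} showed that the rescaled paths of an infinite,
unconditioned forest converge jointly. The limit consists of a stable L\'evy
process and of the height process attached to it by Le Gall and Le Jan
\cite{LL}. Fixing the number of vertices means conditioning on an event whose
probability tends to $0$, and weak convergence alone gives no information on
such an event.

\medskip

For one tree with $n$ vertices, the limit was found by Aldous \cite{Al} when
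the variance is finite and by Duquesne \cite{Du} in the stable case. In
\cite{CP}, Chaumont and Pardo treated forests with $n$ vertices and a growing
number of trees. Starting from the result of \cite{DL} and Gnedenko's local
limit theorem, they proceed in three stages. They pass to the limit in the
density of the conditioned law on $[0,t]$, $t<1$; they use cyclic shifts for
tightness near time $1$; and they compare the contour process with the height
process. Kortchemski's proof \cite{Ko} of Duquesne's theorem, which extends an
idea of Le Gall \cite{LG}, has a similar plan, with time reversal in place of
cyclic shifts. For labelled forests with a Brownian limit, Bettinelli and
Miermont \cite[Section 7.2]{BM} cut the forest between two trees, rather than
at a fixed time, and apply the local limit theorem to the sizes of the trees.
They pass to the limit in the density of the first trees, and recognize the
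result through a description of the bridge at its first passage times
\cite[Section 2.1]{BM}.

\medskip

These three arguments all find the limit of an initial part of the conditioned
path, and then have to recover the whole path. We take no limit of that kind.
We prove instead that the law of the conditioned forest changes little when
its mass is increased by a small proportion (Lemma \ref{key}). The condition
``exactly $n$ vertices'' may then be replaced by ``between $n$ and $(1+\eta)n$
vertices'', to which the unconditioned theorem applies as it stands. The three
paths are handled together, on the whole of $[0,1]$. There is no tightness
criterion to check, no limit of discrete densities or of stopped paths, no
symmetry of the forest to invoke, and no comparison of contour and height. The
two limit theorems that we quote are those from which \cite{CP} starts.

The work closest to ours is \cite{BM}. The cut between two trees, which serves
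here only to compare two discrete laws, and the use of the local limit theorem
for the sizes of the trees both appear there. The general idea of deriving
conditional limit theorems from equicontinuity in the conditioning value goes
back to Steck \cite{St}; see also Sweeting \cite{Sw}.

\medskip

Sections \ref{disc} and \ref{cont} fix the notation in discrete and in
continuous time. The theorem is stated and proved in Section \ref{inv}.

\section{Discrete forests and their coding}\label{disc}

Let $\mu$ be a probability measure on $\mathbb{Z}_+$ with mean at most $1$ and
$\mu(1)<1$, so that $\mu(0)>0$. Under $\p$, let $\tau_1,\tau_2,\dots$ be
independent Galton-Watson trees with offspring distribution $\mu$. Write
$\zeta(\tau)$ for the number of vertices of a tree $\tau$ and set
\[T_j=\zeta(\tau_1)+\dots+\zeta(\tau_j).\]
List the vertices of the forest as $v_0,v_1,\dots$, tree after tree, and in
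lexicographical order within each tree.

\begin{defi}
The coding walk $S$ starts from $0$, and $S_{i+1}-S_i+1$ is the number of
children of $v_i$. The height $H_i$ is the generation of $v_i$, the roots
having generation $0$. The contour process $(C_t,\,t\ge0)$ is the height of a
particle which goes around $\tau_1,\tau_2,\dots$ in turn, from left to right
at unit speed, and rests at height $0$ for two units of time after each tree.
\end{defi}

The process $S$ is a random walk with step distribution $\mu(\cdot+1)$, and
$T_j$ is its first passage time at $-j$. Given positive numbers $(a_n)$, we
gather the three paths in one process with values in $\R^3$:
\[Z^n_t=\Big(\frac1{a_n}S_{[nt]},\ \frac{a_n}nH_{[nt]},\
\frac{a_n}nC_{2nt}\Big),\qquad t\ge0.\]
The particle spends time $2\zeta(\tau_i)$ on $\tau_i$, and
$H_{T_j}=C_{2T_j}=0$. So $Z^n$ starts afresh after each tree:
\begin{itemize}
\item[(R)] The path $(Z^n_{t\wedge(T_j/n)},\,t\ge0)$ is a function of
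$\tau_1,\dots,\tau_j$, and $(Z^n_{T_j/n+t}-Z^n_{T_j/n},\,t\ge0)$ is the
process $Z^n$ of the forest $\tau_{j+1},\tau_{j+2},\dots$
\end{itemize}

\section{Coding the conditioned stable forest}\label{cont}

Let $X$ be a strictly stable L\'evy process of index $\alpha\in(1,2]$ with no
negative jumps, started from $0$. Its height process $\bar H$ is the
continuous version of the limit in probability
\begin{equation}\label{height}
\bar H_t=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_0^t
\ind_{\{X_v-\inf_{[v,t]}X<\varepsilon\}}\,dv,
\end{equation}
see \cite{LL,DL}. We set $Z=(X,\bar H,\bar H)$. This process is adapted to the
usual filtration of $X$, starts from $0$, and is a.s.\ continuous at each
fixed time.

We need some classical facts on the passage times
$\sigma_r=\inf\{t:X_t<-r\}$; see \cite[Chapter VII]{Be}, and \cite{Zo} for
stable densities. The process $(\sigma_r,\,r\ge0)$ is a stable subordinator of
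index $1/\alpha$. For $r>0$, the variable $\sigma_r$ has a density
\begin{equation}\label{scaling}
q_r(t)=r^{-\alpha}q_1(r^{-\alpha}t),\qquad t\in\R,
\end{equation}
which is continuous on $\R$, positive on $(0,\infty)$, and tends to $0$ at
infinity. In particular $q_r$ is bounded and uniformly continuous. If $p_t$
denotes the bounded continuous density of $X_t$, then Kendall's identity
\cite[Corollary VII.3]{Be} and scaling give
\begin{equation}\label{kendall}
q_r(t)=\frac rt\,p_t(-r)\le\|p_1\|_\infty\,r\,t^{-1-1/\alpha},\qquad r,t>0.
\end{equation}

Fix $s>0$. The stable forest of size $s$ and mass $1$ is coded by the
following pair of processes.

\begin{defi}\label{bridge}
The first passage bridge and its height process form the process
$(X^{br},\bar H^{br})$ on $[0,1]$ which ends at $(-s,0)$ and whose
restriction to $[0,u]$, for each $u<1$, has the law of
$((X_t,\bar H_t),\,t\le u)$ under $D_u\cdot\p$, where
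\[D_u=\ind_{\{u<\sigma_s\}}\frac{q_{s+X_u}(1-u)}{q_s(1)}.\]
\end{defi}

By (\ref{kendall}), $D_u$ is the density used in \cite{CP} to define $X^{br}$.
By absolute continuity, $\bar H^{br}$ is obtained from $X^{br}$ through
(\ref{height}), as it is in \cite{CP}. We do not assume that such a process
exists or that it is continuous at time $1$. Both facts will come out of the
proof.

\section{The invariance principle}\label{inv}

We work under the hypothesis of \cite{CP}:
\begin{itemize}
\item[(H)] $\mu$ is aperiodic, that is $\gcd\{i\ge1:\mu(i)>0\}=1$, and
$S_n/a_n$ has a non-degenerate limit in law for some sequence $(a_n)$
increasing to $+\infty$.
\end{itemize}
As is well known, $\mu$ is then critical, the limit is the law of $X_1$ for a
process $X$ as in Section \ref{cont}, and $(a_n)$ is regularly varying with
index $1/\alpha$. Let $(k_n)$ be positive integers such that
$k_n/a_n\to s\in(0,\infty)$. We denote by $(X^{br,n},\bar H^{br,n},C^{br,n})$
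a process distributed as $(Z^n_t,\,0\le t\le1)$ given $T_{k_n}=n$. Lemma
\ref{mass} will show that this event has positive probability for large $n$.
Path spaces carry the Skorokhod topology, and $\Rightarrow$ denotes weak
convergence.

\begin{theorem}[Chaumont and Pardo {\cite[Theorem 3]{CP}}]\label{main}
Under {\rm(H)}, as $n\to\infty$,
\[(X^{br,n},\bar H^{br,n},C^{br,n})\Rightarrow
(X^{br},\bar H^{br},\bar H^{br})\qquad\mbox{in }\D=\D([0,1],\R^3).\]
\end{theorem}

We use two limit theorems, neither of which involves any conditioning. The
first is that of Duquesne and Le Gall
\cite[Theorem 2.3.2 and Corollary 2.5.1]{DL}: under (H),
\begin{equation}\label{free}
Z^n\Rightarrow Z\qquad\mbox{in }\D([0,\infty),\R^3).
\end{equation}
The second is Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL}: if
$(U_j)$ is a random walk on $\mathbb{Z}$ whose step distribution has span $1$,
and if $U_j/b_j$ converges in law to a stable law with continuous density $g$,
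then
\[\sup_{m\in\mathbb{Z}}|b_j\p(U_j=m)-g(m/b_j)|\longrightarrow0.\]

Let $d$ be the complete separable metric on $\D$ of
\cite[Theorem 12.2]{Bi}. It is bounded above by the uniform distance. Let
$\mathcal L$ be the set of functions $F:\D\to[0,1]$ which are $1$-Lipschitz
for $d$. The bounded Lipschitz distance
\[\beta(P,P')=\sup_{F\in\mathcal L}|P(F)-P'(F)|\]
between probability measures on $\D$ is complete and metrizes weak convergence
\cite[Theorem 11.3.3 and Corollary 11.5.5]{Dud}.

Our first lemma is standard. It records what the two limit theorems say about
the mass of an unconditioned forest. The second lemma is the main step.

\begin{lemma}\label{mass}
Let $(j_n)$ be integers such that $j_n/a_n\to r\in(0,\infty)$. Then
\begin{itemize}
\item[$(i)$] $(Z^n,T_{j_n}/n)\Rightarrow(Z,\sigma_r)$;
\item[$(ii)$] $\sup_{m\in\mathbb{Z}}|n\p(T_{j_n}=m)-q_r(m/n)|\to0$.
\end{itemize}
\end{lemma}

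\begin{proof}
Let $I^n$ and $I$ be the running infima of the first coordinates of $Z^n$ and
$Z$, so that $T_j/n\le t$ if and only if $I^n_t\le-j/a_n$. By Skorokhod's
representation we may suppose that (\ref{free}) holds almost surely. Then
$I^n_t\to I_t$ at every continuity time $t$ of $X$. Almost surely $\sigma$ is
continuous at $r$, so $I_t>-r$ for $t<\sigma_r$ and $I_t<-r$ for $t>\sigma_r$.
Hence $T_j/n\to\sigma_r$ along any sequence of pairs $(j,n)$ with $n\to\infty$
and $j/a_n\to r$. This proves $(i)$.

Set $b_j=\min\{n\ge1:a_n\ge j\}$. By regular variation, $a_{b_j}\sim j$ and
$b_{j_n}\sim r^\alpha n$. The pairs $(j,b_j)$ therefore give
$T_j/b_j\Rightarrow\sigma_1$. The steps of the random walk $(T_j)$ have span
$1$, because $\p(\zeta(\tau_1)=1+i)\ge\mu(i)\mu(0)^i$ for all $i\ge0$ and
$\mu$ is aperiodic. By Gnedenko's theorem, with $c_n=n/b_{j_n}\to r^{-\alpha}$,
\[n\p(T_{j_n}=m)=c_nq_1(c_nm/n)+o(1),\qquad\mbox{uniformly in }m.\]
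Since $q_1$ is continuous and tends to $0$ at infinity, (\ref{scaling}) shows
that $c_nq_1(c_n\,\cdot)\to q_r$ uniformly. This proves $(ii)$.
\end{proof}

Let $W^n$ and $W$ be the restrictions of $Z^n$ and $Z$ to $[0,1]$, and set
\[P_{n,m}=\p(W^n\in\cdot\mid T_{k_n}=m),\qquad n\le m\le2n.\]
These laws are well defined for large $n$, by Lemma \ref{mass}$(ii)$ and the
positivity of $q_s$ on $[1,2]$. The law in Theorem \ref{main} is $P_{n,n}$.

\begin{lemma}\label{key}
As $\eta\downarrow0$,
\[\omega(\eta):=\limsup_{n\to\infty}\ \max_{n\le m\le(1+\eta)n}
\beta(P_{n,m},P_{n,n})\longrightarrow0.\]
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,s/2)$ and write $k=k_n$ and $j=k-[\varepsilon a_n]$. Set
\[V=(Z^n_{t\wedge(T_j/n)},\,0\le t\le1),\qquad
\Delta=1\wedge\sup_{T_j\le nt\le T_k}|Z^n_t-Z^n_{T_j/n}|.\]
By (R), the pair $(V,T_j)$ is a function of $\tau_1,\dots,\tau_j$ and the pair
$(\Delta,T_k-T_j)$ is a function of $\tau_{j+1},\dots,\tau_k$. So these pairs
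are independent under $\p$. Moreover, for $F\in\mathcal L$,
\begin{equation}\label{close}
|F(W^n)-F(V)|\le\Delta\qquad\mbox{on }\{T_k\ge n\}.
\end{equation}
We condition on each pair in turn, and apply Lemma \ref{mass}$(ii)$ to the
mass of the other group of trees:
\begin{align}
n\e(F(V);\,T_k=m)
&=\e\Big(F(V)\,q_\varepsilon\Big(\frac{m-T_j}n\Big)\Big)+o(1),\label{one}\\
n\e(\Delta;\,T_k=m)
&\le\e(\Delta)\,\max_i\,n\p(T_j=i)\le K\e(\Delta)+o(1).\label{two}
\end{align}
Here $K=\|q_{s/2}\|_\infty$, which bounds $q_{s-\varepsilon}$ by
(\ref{scaling}) and does not depend on $\varepsilon$. The terms $o(1)$ tend to
$0$ as $n\to\infty$, uniformly in $m$ and in $F\in\mathcal L$.

Put $\phi_m(F)=n\e(F(W^n);\,T_k=m)$ and let $w_\varepsilon$ be the modulus of
continuity of $q_\varepsilon$. By (\ref{close}), (\ref{one}) and (\ref{two}),
for $n\le m\le(1+\eta)n$,
\begin{equation}\label{equi}
|\phi_m(F)-\phi_n(F)|\le w_\varepsilon(\eta)+2K\e(\Delta)+o(1).
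\end{equation}
This applies also to $F=1$. Since
$P_{n,m}(F)=\phi_m(F)/\phi_m(1)\in[0,1]$,
\begin{equation}\label{ratio}
|P_{n,m}(F)-P_{n,n}(F)|\le
\frac{|\phi_m(F)-\phi_n(F)|+|\phi_m(1)-\phi_n(1)|}{\phi_n(1)},
\end{equation}
and $\phi_n(1)=n\p(T_k=n)\to q_s(1)>0$. Finally, by (R), $\Delta$ has the law
of $1\wedge\sup\{|Z^n_t|:nt\le T_{[\varepsilon a_n]}\}$, so for every $h>0$,
\[\e(\Delta)\le\p(T_{[\varepsilon a_n]}>nh)
+\e\Big(1\wedge\sup_{t\le h}|Z^n_t|\Big).\]
We insert this in (\ref{equi}) and (\ref{ratio}) and let $n\to\infty$. By
Lemma \ref{mass}$(i)$,
\[\omega(\eta)\le\frac2{q_s(1)}\Big[w_\varepsilon(\eta)
+2K\p(\sigma_\varepsilon>h)+2K\e\Big(1\wedge\sup_{t\le h}|Z_t|\Big)\Big].\]
The three terms vanish in turn as $\eta\downarrow0$, then
$\varepsilon\downarrow0$, then $h\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\eta\in(0,1)$, consider the laws
\[P_n^\eta=\p(W^n\in\cdot\mid1\le T_{k_n}/n\le1+\eta),\qquad
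Q^\eta=\p(W\in\cdot\mid1\le\sigma_s\le1+\eta).\]
The variable $\sigma_s$ has a positive density on $(0,\infty)$ and $Z$ is
a.s.\ continuous at time $1$, so Lemma \ref{mass}$(i)$ gives
$P_n^\eta\Rightarrow Q^\eta$. Since $P_n^\eta$ is a mixture of the laws
$P_{n,m}$ with $n\le m\le(1+\eta)n$,
\[\limsup_{n\to\infty}\beta(P_{n,n},Q^\eta)\le\omega(\eta).\]
By Lemma \ref{key} and the triangle inequality, $(P_{n,n})$ is a Cauchy
sequence for $\beta$. It therefore converges to a law $Q$ on $\D$. Moreover
$\beta(Q,Q^\eta)\le\omega(\eta)$, so $Q^\eta\Rightarrow Q$ as
$\eta\downarrow0$.

It remains to check that $Q$ is the law described in Definition \ref{bridge}.
Let $u<1$ and let $G$ be a bounded measurable functional of the path on
$[0,u]$. The Markov property of $X$ at time $u$ gives
\begin{equation}\label{ident}
Q^\eta(G)=\e\left(G(Z)\ind_{\{u<\sigma_s\}}
\frac{\eta^{-1}\int_1^{1+\eta}q_{s+X_u}(t-u)\,dt}
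{\eta^{-1}\int_1^{1+\eta}q_s(t)\,dt}\right)
\underset{\eta\downarrow0}{\longrightarrow}\ \e(G(Z)D_u).
\end{equation}
The convergence is dominated, by (\ref{kendall}) and $\e|X_u|<\infty$. For all
but countably many $u$, restriction to $[0,u]$ is a $Q$-a.s.\ continuous map.
For these $u$ we obtain $Q(G)=\e(G(Z)D_u)$, first for continuous $G$ and hence
for all $G$. By (\ref{ident}), this identity passes from $u$ to every smaller
time, so it holds for all $u<1$.

The maps $x\mapsto x(1)$ and $x\mapsto x(1-)$ are continuous on $\D$, because
time changes fix the point $1$. We have $x(1)=(-k_n/a_n,0,0)$ a.s.\ under
$P_{n,n}$, and $x(1-)=x(1)$ a.s.\ under $Q^\eta$. Hence
$x(1-)=x(1)=(-s,0,0)$ a.s.\ under $Q$. Thus the process of Definition
\ref{bridge} exists and is continuous at time $1$, and $Q$ is the law of
$(X^{br},\bar H^{br},\bar H^{br})$.
\end{proof}

\noindent{\bf Remarks}: 1. The processes $H$ and $C$ enter the proof only
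through (R) and (\ref{free}). This is why neither needs an argument of its
own.

\smallskip

\noindent 2. Inequality (\ref{two}) is the analogue for forests of a familiar
bound: the law of a piece of a random walk bridge is at most a constant times
its unconditioned law. See \cite[Lemma 4.2]{KV} for a recent instance.

\smallskip

\noindent 3. In the 2007 preprint of \cite{CP}, tightness rests on Lemma 5,
which asserts that if $U$ is independent and uniform on $\{0,\dots,k_n\}$,
then $T_U$ is uniform on $\{0,\dots,n\}$ given $T_{k_n}=n$. This fails for
$k_n<n$, since $T_U=0$ with probability $1/(k_n+1)$. The proof above uses none
of the lemmas of \cite{CP}.

\end{document}
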